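\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathsf D}
\newcommand{\Ds}{\mathsf D^{*}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[The order--exponent bound for the Davenport constant]
{A Short Proof of the Order--Exponent Bound for the Davenport Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Davenport constant $\D(G)$ of a finite abelian group $G$ is one more
than the greatest length of a zero-sum free sequence over $G$. Han and
Zhang recently showed that
\[
 \D(G)<4.86\,\exp(G)\frac{\log|G|}{\log\exp(G)}
\]
whenever $G$ is nontrivial. We give a short proof of this bound, with the
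same constant. It consists in applying the triangle inequality for a
$p$-adic absolute value to one character sum, and adding the results over
the primes $p$. No group algebras, Sylow decomposition, binomial tail
estimates or earlier bounds for $\D(G)$ are needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $(G,+)$ be a finite abelian group with more than one element. A
sequence over $G$ is \emph{zero-sum free} if none of its nonempty
subsequences has sum zero, and the \emph{Davenport constant} $\D(G)$
exceeds by one the greatest length of such a sequence. If
$n_1\mid\cdots\mid n_r=\exp(G)$ are the invariant factors of $G$, then
repeating the $i$th element of a corresponding basis $n_i-1$ times shows
that
\[
 \D(G)\ge\Ds(G):=1+\sum_{i=1}^r(n_i-1).
\]
The survey \cite{GG} describes the history of this invariant and its
place in factorization theory.

The lower bound is exact for $p$-groups and in rank at most two
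\cite{Olson}, but not in general. Wang \cite{Wang} showed that
$\D(G)-\Ds(G)$ is unbounded in each rank $r\ge5$. Gao, Geroldinger, Wang
and Zeng \cite[Theorem~1.1]{GGWZ} showed that equality fails even for
$C_n^r$, when $n$ is not a prime power and $r$ is large.

In the other direction, van Emde Boas and Kruyswijk \cite{EBK} proved
\begin{equation}\label{eq:classical}
 \D(G)\le\exp(G)\left(1+\log\frac{|G|}{\exp(G)}\right);
\end{equation}
proofs can also be found in \cite{AGP,Meshulam}. By a probabilistic
argument in a modular group algebra, Wang \cite[Section~6]{Wang} obtained
$\D(G)\le\frac{16}5\rank(G)\exp(G)$. Han and Zhang
\cite[Theorem~1.1]{HZ} used a related argument to establish the following
estimate, which is the subject of this note.

\begin{theorem}[Han and Zhang]\label{thm:main}
If $G$ is a nontrivial finite abelian group, then
\begin{equation}\label{eq:main}
 \D(G)<4.86\,\exp(G)\frac{\log|G|}{\log\exp(G)}.
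\end{equation}
\end{theorem}

The groups $C_n^r$ show that \eqref{eq:main} is best possible up to the
value of the constant. The statistical results of \cite[Section~4]{HZ}
are not reconsidered here.

The proof in \cite{HZ} splits off a carefully selected Sylow subgroup and
works in a group algebra of characteristic $p$. It combines Olson's
formula, the nilpotence of the augmentation ideal and a character
decomposition of the complement to reach a binomial tail, which is
estimated by relative entropy. Separate arguments handle $p$-groups and,
through \eqref{eq:classical}, small groups.

We replace these steps by one inequality in characteristic zero,
Lemma~\ref{lem:average}, valid for every absolute value of a cyclotomic
field. We apply it to $e^{-sv_p(\cdot)}$ with the \emph{same} $s$ for all
primes $p$. The resulting estimates are linear in $v_p(|G|)$, so they can
be added using $\sum_pv_p(|G|)\log p=\log|G|$. No prime has to be
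selected, and $G$ is never decomposed.

Several ingredients come from earlier work. Products of the kind used in
Lemma~\ref{lem:average} underlie the classical proofs of
\eqref{eq:classical}, and the probabilistic approach is that of
\cite{Wang,HZ}; our $s$ plays the part of the free parameter in Chernoff's
bound. Divisibility of products of numbers $1-\zeta$ was applied to coset
covers by Szegedy \cite{Szegedy} and by Lettl and Sun \cite{LS}. Weighting
the primes logarithmically and comparing with Chebyshev's function is an
idea of Han and Zhang. As in their paper, the value $4.86$ comes from an
inequality of Rosser and Schoenfeld and one numerical integral. Here the
integrand is concave, so twelve of its values certify the estimate.

Section~\ref{sec:absolute} turns the character sum into an inequality for
a sum over the divisors of $\exp(G)$. Section~\ref{sec:bound} deduces
Theorem~\ref{thm:main} by partial summation.

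\section{Absolute values and the Davenport constant}\label{sec:absolute}

From now on we abbreviate
\[
 m=|G|,\qquad n=\exp(G),\qquad D=\D(G),\qquad T=\frac{n\log m}{D}.
\]
In this notation, \eqref{eq:main} says that $\log n<4.86\,T$. Let $\mu_n$
be the group of complex $n$th roots of unity. The group
$\widehat G=\Hom(G,\mu_n)$ has order $m$, and
$\sum_{\chi\in\widehat G}\chi(g)=0$ for $g\ne0$.

\begin{lemma}\label{lem:average}
Every absolute value $\|\cdot\|$ on $\mathbb Q(\mu_n)$ satisfies
\[
 \|m\|\le m\Biggl(\frac1n\sum_{\zeta\in\mu_n}\|1-\zeta\|\Biggr)^{D-1}.
\]
\end{lemma}

\begin{proof}
Take a zero-sum free sequence $g_1,\dots,g_{D-1}$. For any
$\alpha_1,\dots,\alpha_{D-1}\in\mu_n$,
\[
 m=\sum_{\chi\in\widehat G}\ \prod_{i=1}^{D-1}
 \bigl(1-\alpha_i\chi(g_i)\bigr).
\]
Indeed, when the product is expanded, a nonempty index set $I$ contributes
a multiple of $\sum_\chi\chi(\sum_{i\in I}g_i)=0$. Hence
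$\|m\|\le\sum_\chi\prod_i\|1-\alpha_i\chi(g_i)\|$. Now average over all
choices of the $\alpha_i$. For each $\chi$, the tuple
$(\alpha_i\chi(g_i))_i$ runs once through $\mu_n^{D-1}$, and the lemma
follows.
\end{proof}

The trivial absolute value gives $D\le1+n\log m$, which is nearly
\eqref{eq:classical}. A $p$-adic absolute value can do better, because it
makes $1-\zeta$ small not only for $\zeta=1$, but also for other roots of
unity of $p$-power order.

For each prime $p\mid n$, fix an extension $v_p$ of the $p$-adic valuation
to $\mathbb Q(\mu_n)$, with $v_p(p)=1$ and $v_p(0)=\infty$. It is
nonnegative on $\mathbb Z[\mu_n]$. With $\varphi$ denoting Euler's
function, we have the standard formula
\begin{equation}\label{eq:valuation}
 v_p(1-\zeta)=\frac1{\varphi(p^j)}
 \qquad\text{if $\zeta$ has order $p^j>1$}.
\end{equation}
It holds because these $\varphi(p^j)$ numbers $1-\zeta$ divide one another
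in $\mathbb Z[\mu_n]$ and have product $p$.

Fix a real number $s$ with $0<s\le4T$. The function
$\|z\|_p=e^{-sv_p(z)}$ is multiplicative and ultrametric, so it is an
absolute value. Set
\[
 M_p=\sum_{\zeta\in\mu_n}\bigl(1-\|1-\zeta\|_p\bigr).
\]
Every term lies in $[0,1]$, and the term $\zeta=1$ equals $1$. To estimate
$M_p$, define for $x>0$
\[
 f(x)=x\bigl(1-e^{-s/x}\bigr)=\int_0^se^{-t/x}\,dt,
 \qquad h(x)=\max\{f(x)-T,\,0\}.
\]
The integral shows that $f$ is increasing, and the Cauchy--Schwarz
inequality gives $f(x)^2\le s\int_0^\infty e^{-2t/x}\,dt=sx/2$. Therefore
\begin{equation}\label{eq:halving}
 f(x)-f(x/2)=\frac{f(x)^2}{2x}\le\frac s4\le T.
\end{equation}

\begin{lemma}\label{lem:local}
Let $p\mid n$ and $a=v_p(n)$. If $h(p^a)>0$, then
$M_p\ge T+\sum_{j=1}^ah(p^j)$.
\end{lemma}

\begin{proof}
Let $k\ge1$ be the least index with $h(p^k)>0$. By \eqref{eq:valuation},
every $\zeta\in\mu_{p^k}$ has $v_p(1-\zeta)\ge p^{-k}$. Together these
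roots therefore contribute at least $f(p^k)=T+h(p^k)$ to $M_p$. For
$k<j\le a$, by \eqref{eq:valuation} and \eqref{eq:halving}, the roots of
order exactly $p^j$ contribute
\[
 f\bigl(\varphi(p^j)\bigr)\ge f(p^j/2)\ge f(p^j)-T=h(p^j).
\]
The remaining terms of $M_p$ are nonnegative, and $h(p^j)=0$ for
$1\le j<k$.
\end{proof}

Let $\Lambda$ be the von Mangoldt function, so that $\Lambda(d)=\log p$ if
$d>1$ is a power of a prime $p$, and $\Lambda(d)=0$ otherwise.

\begin{proposition}\label{prop:divisors}
If $D>2n$, then
\[
 \sum_{d\mid n}\Lambda(d)h(d)\le sT.
\]
\end{proposition}

\begin{proof}
Let $p\mid n$ and $x=M_p/n$. Then $1/n\le x\le1$, so $(D-1)x\ge2$.
Lemma~\ref{lem:average} gives
\[
 e^{-sv_p(m)}\le m(1-x)^{D-1}\le me^{-(D-1)(x+x^2/2)}\le me^{-Dx}.
\]
Taking logarithms and multiplying by $n/D$, we find that
$M_p\le T+sn\,v_p(m)/D$. Consequently,
\[
 \sum_{j=1}^{v_p(n)}h(p^j)\le\frac{sn}{D}\,v_p(m).
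\]
This is trivial if the left side is zero, and follows from
Lemma~\ref{lem:local} otherwise. Multiply by $\log p$ and sum over
$p\mid n$. Since $m$ and $n$ have the same prime divisors, the right side
becomes $sn\log m/D=sT$.
\end{proof}

\section{The order--exponent bound for the Davenport constant}
\label{sec:bound}

It remains to use the fact that $n$ cannot have many small prime-power
divisors. According to Rosser and Schoenfeld \cite[Theorem~12]{RS},
Chebyshev's function satisfies
\begin{equation}\label{eq:RS}
 \psi(x):=\sum_{d\le x}\Lambda(d)<c_0x\quad\text{for all }x>0,
 \qquad\text{where }c_0=1.03883.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $m\ge n$, there is nothing to prove unless $D>2n$. The function $h$
is continuous, nondecreasing and piecewise smooth, and it vanishes on
$(0,T]$. Using $\log n=\sum_{d\mid n}\Lambda(d)$,
Proposition~\ref{prop:divisors} and \eqref{eq:RS}, we obtain for every
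$y>0$
\begin{align*}
 h(y)\log n
 &\le\sum_{d\mid n}\Lambda(d)h(d)
    +\sum_{d\le y}\Lambda(d)\bigl(h(y)-h(d)\bigr)\\
 &\le sT+\int_0^y\psi(x)h'(x)\,dx
 \le sT+c_0\int_0^yxh'(x)\,dx.
\end{align*}
When $h(y)>0$, integration by parts turns this into
\begin{equation}\label{eq:final}
 \log n\le c_0y+\frac1{h(y)}\left(sT-c_0\int_0^yh(x)\,dx\right).
\end{equation}

Write $T=3u$, and choose $s=11u$ and $y=14u$; note that $s\le4T$. Then
$f(ux)=uF(x)$, where $F(x)=x(1-e^{-11/x})$. Rounded down, the values of
$F$ at $3,4,\dots,14$ are
\[
\begin{array}{c|cccccc}
 x&3&4&5&6&7&8\\
 F(x)&2.923&3.744&4.445&5.040&5.545&5.977\\ \hline
 x&9&10&11&12&13&14\\
 F(x)&6.348&6.671&6.953&7.201&7.422&7.618
\end{array}
\]
In particular, $h(y)=(F(14)-3)u>4.6u$. Since
$F''(x)=-121x^{-3}e^{-11/x}<0$, the trapezoidal rule underestimates the
integral of $F$. Thus
\[
 \frac1{u^2}\int_0^yh(x)\,dx
 \ge\int_3^{14}\bigl(F(x)-3\bigr)\,dx
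 \ge\frac{F(3)+F(14)}2+\sum_{k=4}^{13}F(k)-33>31.61.
\]
Substituting in \eqref{eq:final}, and noting that
$0<33-31.61c_0<0.163$, we conclude that
\[
 \frac{\log n}{u}<14c_0+\frac{0.163}{4.6}<14.544+0.036=14.58.
\]
Hence $\log n<4.86\,T$, which is \eqref{eq:main}.
\end{proof}

\end{document}
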